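# Approximately Counting Answers to Connectivity Queries in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of counting solutions to connectivity problems in graphs of treewidth $w$. The decision versions have had $2^{O(w)}\cdot\mathrm{poly}$ time algorithms since the Cut&Count technique (FOCS 2011). For counting, this running time has been reached only for special objects such as trees, forests and Hamiltonian cycles. We close this gap for approximate counting:

- For every fixed query built from local, cardinality and connectivity constraints, possibly with existentially quantified sets, the number of answers has a randomised approximation scheme running in time $2^{O(w)}\cdot\mathrm{poly}$. This covers connected dominating sets, connected vertex covers and $K$-terminal network reliability, for which the previous bound was $2^{O(w\log w)}\cdot\mathrm{poly}$.
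- There is a fully polynomial randomised approximation scheme (FPRAS) for the number of trees of a given size on which a weighted tree automaton, over a finite field or the rationals, is non-zero. This remains true when part of each label is projected away. It extends the FPRAS of Arenas, Croquevielle, Jayaram and Riveros (STOC 2021) to automata whose runs can cancel.

Both results follow from a black-box reduction from approximate counting to the computation of representative sets.

## 1 Introduction

Problems with a connectivity requirement have long been a test case for algorithms on tree decompositions. The textbook dynamic programme records how a partial solution partitions a bag, and so it needs $2^{\Theta(w\log w)}$ table entries at width $w$. Cygan et al. [10] showed that time $2^{O(w)}\cdot\mathrm{poly}$ suffices for decision. Their method counts modulo 2, so it does not reveal the number of solutions.

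This raised the question of whether solutions can also be *counted* in single-exponential time. Bodlaender, Cygan, Kratsch and Nederlof [5] took up the question. They answered it for objects to which the matrix-tree theorem applies, such as Steiner trees and Hamiltonian cycles, and Mannens and Nederlof [22] later added forests. These methods do not count connected vertex sets, because such a set can have many spanning trees. The same difficulty arises whenever solutions have witnesses. For example, the answers to the query

$$\varphi(X)=\exists F\ \big[(X,F)\text{ is a connected graph}\big]\wedge\big[\text{each }v\in X\text{ meets exactly two edges of }F\big]\tag{1}$$

are the vertex sets that induce Hamiltonian subgraphs. Each is to be counted once, however many Hamiltonian cycles it has.

For exact counting there is a real obstacle. The matrix recording whether two partitions of a bag join to a single block has full rank over the rationals [12], so the table cannot be compressed linearly. In this work we show that the obstacle disappears when a small relative error is allowed.

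Our starting point is the work of Focke, Goldberg, Roth and Živný [14] on conjunctive queries. They turn a decision algorithm on a tree decomposition into an approximation scheme for the *projections* of solutions. To do so, they encode the algorithm as an automaton that reads only the free variables. We carry this idea over to decision algorithms that depend on cancellation. Section 1.1 defines the problems, and Section 1.2 states the results.

### 1.1 Technical Background

Fix a finite set of *set variables*, each of which is a vertex variable or an edge variable. An *assignment* $\alpha$ in a graph $G=(V,E)$ maps vertex variables to subsets of $V$ and edge variables to subsets of $E$. The *type* $\alpha(z)$ of $z\in V\cup E$ is the set of variables whose value contains $z$. We allow three kinds of atoms.

- A *local atom* consists of a finite commutative monoid $(\mathcal M,+)$, a map $g$ from pairs (edge type, vertex type) to $\mathcal M$, and a set $\mathrm{Acc}(\sigma)\subseteq\mathcal M$ for each vertex type $\sigma$. It holds if every vertex $v$ satisfies $\sum_{uv\in E}g(\alpha(uv),\alpha(u))\in\mathrm{Acc}(\alpha(v))$.
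- A *size atom* is a linear equation or inequality in the cardinalities of the variables. Its right-hand side is supplied with the input.
- A *reachability atom* $\mathrm{Reach}(F,M)$ has an edge variable $F$ and a vertex variable $M$. It holds if every component of $(V,F)$ contains a vertex of $M$.

Local atoms can count the incident edges of each kind up to any fixed threshold. They therefore express inclusions, domination, covering and degree constraints. This language is modelled on Pilipczuk's logic for Cut&Count [25].

**Definition 1** (connectivity query, solution, answer). A *connectivity query* $\varphi$ is a conjunction of atoms in which some variables are declared *free* and the others are existentially quantified. A *solution* is an assignment that satisfies every atom. An *answer* is the restriction of a solution to the free variables.

We count answers with weights. For each $z\in V\cup E$ and each type $\sigma$ over the free variables, the input gives a rational $\omega_z(\sigma)\ge0$ in binary. The weight of an answer $\beta$ is $\prod_z\omega_z(\beta(z))$. Unit weights give plain counting. Zero weights can force a free variable to equal a given set, such as a set of terminals.

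> **Name:** #Conn($\varphi$)
> **Input:** A graph $G$, a tree decomposition of $G$ of width $w$, right-hand sides for the size atoms, and weights $\omega_z$.
> **Parameter:** $w$.
> **Output:** The total weight of the answers to $\varphi$ in $G$.

Supplying the decomposition is no restriction, since one of width at most $2\,\mathrm{tw}(G)+1$ can be found in single-exponential time [19].

A *tree over* an alphabet $\Sigma$ is a rooted ordered tree with labels from $\Sigma$ in which every node has at most two children. We write $a(s_1,\dots,s_r)$ for the tree with root label $a$ and subtrees $s_1,\dots,s_r$. Given $\omega\colon\Sigma\to\mathbb Q_{\ge0}$, the weight $\omega(s)$ of a tree is the product of the weights of its labels. For a set $L$ of trees, $\omega(L)=\sum_{s\in L}\omega(s)$.

**Definition 2** (weighted tree automaton, support). A *weighted tree automaton* $\mathcal A$ over a field $\mathbb F$ and an alphabet $\Gamma$ has a finite state set $Q$ and a linear functional $\lambda$ on $\mathbb F^Q$. For each $a\in\Gamma$ and $r\in\{0,1,2\}$ it has an $r$-linear map $\mu_{a,r}\colon(\mathbb F^Q)^r\to\mathbb F^Q$, given by its table of coefficients. The vector of a tree is defined by
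$$\mathbf v(a(t_1,\dots,t_r))=\mu_{a,r}(\mathbf v(t_1),\dots,\mathbf v(t_r)).$$
The set $\mathrm{Supp}_N(\mathcal A)$ consists of the $N$-node trees $t$ with $\lambda(\mathbf v(t))\ne0$.

A map $\pi\colon\Gamma\to\Sigma$ acts on trees by relabelling each node. It plays the role of existential quantification.

> **Name:** #Supp($\mathbb F$)
> **Input:** A weighted tree automaton $\mathcal A$ over $\mathbb F$ and $\Gamma$, a map $\pi\colon\Gamma\to\Sigma$, weights $\omega\colon\Sigma\to\mathbb Q_{\ge0}$, and $N$ in unary.
> **Output:** $\omega(\pi(\mathrm{Supp}_N(\mathcal A)))$.

**Approximation Schemes.** An *$(\varepsilon,\delta)$-approximation* of $Z$, for $\varepsilon,\delta\in(0,1)$, is a random number that lies in $[(1-\varepsilon)Z,(1+\varepsilon)Z]$ with probability at least $1-\delta$. Throughout, poly stands for a polynomial in the input size, $1/\varepsilon$ and $\log(1/\delta)$. An *FPRAS* computes an $(\varepsilon,\delta)$-approximation in time poly. An *FPTRAS* may take time $f(w)\cdot\mathrm{poly}$. Our concern is the growth of $f$.

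### 1.2 Our Results

Table 1 compares our results with the best earlier bounds that we know of.

| Objects counted | Earlier work | This work |
|---|---|---|
| Connected dominating sets, connected vertex covers, $K$-terminal reliability | $2^{O(w\log w)}$, exact or approximate | $2^{O(w)}$ [Corollary 4] |
| Answers to any fixed connectivity query | $2^{O(w\log w)}$, by the method of [2, 14] | $2^{O(w)}$ [Theorem 3] |
| Support of a weighted tree automaton | FPRAS for non-negative coefficients [2] | FPRAS for all coefficients [Theorem 5] |

*Table 1: Overview of our approximation schemes. Polynomial factors are omitted.*

**Bounded Treewidth.** The main result is the following.

**Theorem 3.** *For every connectivity query $\varphi$, the problem #Conn($\varphi$) has an FPTRAS with running time $2^{O(w)}\cdot\mathrm{poly}$.*

The constants depend on $\varphi$. We do not match the bases of the best decision algorithms, and we make no claim about exact counting.

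**Application to Connected Sets and Network Reliability.** In the $K$-terminal reliability problem, each edge $e$ survives independently with a given probability $p_e$. The task is to find the probability that a given non-empty vertex set $K$ lies in one component of the surviving graph.

**Corollary 4.** *Each of the following has an $(\varepsilon,\delta)$-approximation computable in time $2^{O(\mathrm{tw}(G))}\cdot\mathrm{poly}$:*

1. *the $K$-terminal reliability of $G$, where $K$ is part of the input;*
2. *the numbers of connected vertex sets, connected dominating sets and connected vertex covers of a given size;*
3. *the number of vertex sets of a given size that induce a Hamiltonian subgraph.*

*Proof.* The statement that $(X,F)$ is a non-empty connected graph can be written with two new existential variables $Y$ and $M$. We require that every edge of $F$ has both ends in $X$, that $Y\subseteq X$, and that $M=Y\cup(V\setminus X)$. These conditions are local. We then add $|Y|=1$ and $\mathrm{Reach}(F,M)$.

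For item 2, let $X$ be the only free variable, and add a size atom and the appropriate local atom. For item 3, do the same with (1). For item 1, the free variables are $K$, whose value is forced, and the set $S$ of surviving edges, with weights $p_e$ and $1-p_e$. The query asks for a connected $(X,F)$ with $K\subseteq X$ and $F\subseteq S$. ∎

**Technical Challenges.** The reduction in [14, Section 5.2] produces an ordinary nondeterministic tree automaton and then applies the FPRAS of [2]. For connectivity, such an automaton is too large. Raz and Spieker [26] showed that certifying that two perfect matchings on $w$ vertices form a Hamiltonian cycle needs $\Omega(w\log\log w)$ bits of nondeterministic communication. Hence $2^{O(w)}$ states do not suffice at a bag that separates the two matchings.

Cut&Count does give a small automaton, but it accepts when the number of runs is *odd*. The algorithm of [2] relies on the language being a union of the languages of simpler states, and this fails when runs cancel. We therefore need a new counting algorithm for automata.

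**Theorem 5.** *Let $\mathbb F$ be a finite field or $\mathbb Q$. Then #Supp($\mathbb F$) has an FPRAS.*

Taking $\mathbb F=\mathbb Q$, coefficients in $\{0,1\}$ and $\pi$ the identity recovers the FPRASes for word automata [1] and tree automata [2]. Our proof does not use those results.

**Lower Bounds.** Two natural strengthenings are unlikely.

**Observation 6.** *Unless* NP = RP, *there is a query $\varphi$ for which #Conn($\varphi$) has no FPRAS. Under the same assumption, there is no FPRAS for the number of $N$-node trees on which a weighted tree automaton over $\mathbb Q$ is zero.*

*Proof.* An FPRAS decides with bounded error whether the count is positive. For connected dominating sets of a given size, this is NP-hard.

For the second claim, take a Subset Sum instance $a_1,\dots,a_N,b$. An automaton with $O(N)$ states can take the value $\sum_i a_ix_i-b-1$ on the path labelled $x\in\{0,1\}^N$, and the value $0$ on all other $N$-node trees. One more state adds the constant $1$ to every value. The zeros are then exactly the solutions of the instance. ∎

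**Beyond Bounded Treewidth.** Our method also applies to dense graphs. A *layout* of $G$ is a rooted binary tree whose leaves are the vertices of $G$. Let $A_t$ be the set of leaves below a node $t$. For $A\subseteq V$, let $\mathcal N(A)=\{N(Y)\cap A: Y\subseteq V\setminus A\}$, where $N(Y)$ is the set of vertices with a neighbour in $Y$. Let $U$ be the maximum of $|\mathcal N(A_t)|$ and $|\mathcal N(V\setminus A_t)|$ over all $t$. Then $\log_2U$ is the *Boolean-width* of the layout [7].

**Theorem 7.** *Given a graph and a layout, $(\varepsilon,\delta)$-approximations of the numbers of connected vertex sets and of connected dominating sets can be computed in time $U^{O(1)}\cdot\mathrm{poly}$.*

This gives time $2^{O(k)}\cdot\mathrm{poly}$ when a clique-width expression with $k$ labels is supplied. It gives an FPRAS when a layout of bounded mim-width is available, as it is for permutation, circular-arc and convex graphs [3].

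**Extensions.** Section 6 treats sampling, budgets written in binary, linear matroid constraints and stochastic longest paths.

### 1.3 Related Work

The rank-based approach of [5] makes Cut&Count deterministic by keeping only a *representative set* of partial solutions. Fomin, Lokshtanov, Panolan and Saurabh [15] developed representative sets for linear matroids. Bergougnoux and Kanté [4] adapted the rank-based approach to layouts. Discarding partial solutions preserves the existence of a solution, but not the count.

Mannens and Nederlof [22] showed that, under the Exponential Time Hypothesis, some evaluations of the Tutte polynomial cannot be computed exactly in time $2^{o(w\log w)}\cdot\mathrm{poly}$. A refutation of that hypothesis has since been announced [24]. Nothing in this paper depends on its status.

The closest earlier work on the counting side is by Lokshtanov, Saurabh and Zehavi [21]. They constructed an approximate counting analogue of representative sets for *disjointness* constraints, and used it to count paths and multilinear monomials. Our reduction works for any constraint that has representative sets.

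Meel and de Colnet [23] extended the FPRAS of [2] to context-free grammars and decomposable circuits, again without cancellation. Dell, Lapinskas and Meeks [11] reduce approximate counting to decision with an overhead of $\ell^{O(\ell)}$ for objects of size $\ell$. Our answers have unbounded size, so that reduction does not apply. The case $K=V$ of reliability has an FPRAS on all graphs [16].

### 1.4 Algorithmic Methods and Proof Techniques

From [14], which builds on [2], we take the encoding of answers as labellings of the decomposition tree, with the existential variables hidden. The parity argument inside our automaton is that of [10]. The use of a basis as a representative set is from [5], and the vectors in Section 5 are from [4].

The counting algorithm keeps a small weighted sample of partial solutions. To shrink the sample, it sets aside many disjoint representative sets and randomly halves what remains. If a completion fits a remaining element, then it also fits an element of every set that was put aside. Its count is therefore large enough to withstand the halving.

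This step has precedents in sparsification. Koutis [20] sets aside spanners before sampling the edges of a graph, and Cormode et al. [8] protect the extreme items of a buffer before halving it. For linear tests, the resulting sample is a code sparsifier in the sense of Khanna, Putterman and Sudan [18]. Brakensiek and Guruswami [6] relate sparsifiers to non-redundancy in general. Our contribution is to drive this step by the pruning routine of a decision algorithm, to compose it along trees, and to make it work under projection.

## 2 Technical Preliminaries

### 2.1 Contexts and Selectors

Let $L$ be a set of $N$-node trees over $\Sigma$, and let $1\le j\le N$. A *$j$-context* $C$ is a tree with $N-j$ nodes labelled from $\Sigma$ and one further leaf labelled $\square$. For a $j$-node tree $s$, we obtain $C[s]$ by substituting $s$ for that leaf. We say that $s$ *fits* $C$ if $C[s]\in L$. The only $N$-context is $\square$ itself.

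**Definition 8** (selector). A *$d$-selector* for $L$ takes a set $\mathcal X$ of trees, all with the same number $j$ of nodes. It returns a set $\mathcal Y\subseteq\mathcal X$ with $|\mathcal Y|\le d$ such that, for every $j$-context $C$, if some member of $\mathcal X$ fits $C$ then some member of $\mathcal Y$ fits $C$.

A selector is what a dynamic programme needs in order to decide whether $L$ is empty. It ignores weights and multiplicities.

### 2.2 Nice Tree Decompositions and Parity

A tree decomposition can be converted in polynomial time into a *nice* one $(T,(B_t)_t)$ of the same width [9, Chapter 7]. In a nice decomposition, the root and the leaves have empty bags. Every node that is not a leaf is of one of four kinds.

- It *introduces a vertex*, adding it to the bag of its only child.
- It *forgets a vertex*, removing it from the bag of its only child.
- It *introduces an edge* whose ends are in its bag, and it has the same bag as its only child.
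- It *joins* two children, both with the same bag as itself.

Every vertex is forgotten exactly once, and every edge is introduced exactly once.

**Observation 9** ([10]). *The number of maps $\kappa\colon V\to\{0,1\}$ that vanish on $M$ and agree on the two ends of each edge in $F$ is odd if and only if $\mathrm{Reach}(F,M)$ holds.*

*Proof.* The number is $2^u$, where $u$ is the number of components of $(V,F)$ that avoid $M$. ∎

## 3 Using Selectors to Count Trees

All of our algorithms rest on the following lemma.

**Lemma 10.** *There is a randomised algorithm that takes as input $\Sigma$, weights $\omega\colon\Sigma\to\mathbb Q_{\ge0}$, integers $N$ and $d$ in unary, and $\varepsilon,\delta\in(0,1)$. It has oracle access to a membership test and a $d$-selector for a set $L$ of $N$-node trees over $\Sigma$. It computes an $(\varepsilon,\delta)$-approximation of $\omega(L)$ in time* poly.

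A *sample* is a set $S$ of trees with a common number $j$ of nodes, together with a positive *mass* $m(s)$ for each $s\in S$. For a $j$-context $C$, let $S(C)$ be the total mass of the members of $S$ that fit $C$. The *$i$-th class* of $S$ consists of the members with mass in $[2^i,2^{i+1})$.

**Definition 11** (thinning round). A *thinning round* with parameter $R$ splits a sample into its classes and treats each class as follows.

1. Initially, no tree is protected. Repeat $R$ times: apply the selector to the unprotected trees of the class, and protect the trees that it returns.
2. Arrange the unprotected trees in pairs, leaving at most one over.
3. Independently for each pair, delete one of its two trees uniformly at random and double the mass of the other.

Protected and leftover trees keep their masses.

**Lemma 12.** *Fix a sample, one of its classes, a context $C$ and $\eta>0$. Let $W$ be the total mass of the trees of this class that fit $C$. Let $W'$ be the total mass of the survivors among these trees after a thinning round. Then*
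$$\Pr\big(|W'-W|>\eta W\big)\le2\exp(-\eta^2R/2).$$

*Proof.* Suppose that the class is the $i$-th, and condition on steps 1 and 2. Let $h$ be the number of pairs that contain a tree fitting $C$. If $h=0$ then $W'=W$.

Otherwise, some tree that fits $C$ was never protected. It was therefore part of the input to all $R$ calls of the selector, and so each call returned a tree that fits $C$. The returned sets are disjoint from each other and from the pairs. Hence
$$W\ge2^i(R+h)\ge2^{i+1}\sqrt{Rh}.$$

Consider a pair whose trees contribute $u_1$ and $u_2$ to $W$, where a tree that does not fit contributes $0$. The pair contributes $2u_1$ or $2u_2$ to $W'$, with equal probability. The change is $\pm(u_1-u_2)$. Thus $W'-W$ is a sum of $h$ independent variables with mean zero and absolute value at most $2^{i+1}$. By Hoeffding's inequality,
$$\Pr\big(|W'-W|>\eta W\big)\le2\exp\Big(-\frac{\eta^2W^2}{2h\,4^{i+1}}\Big)\le2\exp(-\eta^2R/2).\qquad∎$$

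*Proof of Lemma 10.* Let $b$ be the least positive integer such that all non-zero values of $\omega$ lie in $[2^{-b},2^b]$. Set
$$\rho=\lceil N\log_2(3|\Sigma|+1)\rceil,\qquad c=N(2b+\rho)+1,\qquad \eta=\frac{\varepsilon}{4N\rho},$$
$$R=\big\lceil2\eta^{-2}\ln(2N\rho c\,2^\rho/\delta)\big\rceil.$$
The numbers $\rho$, $c$ and $R$ are polynomially bounded. A tree or context is determined by listing its nodes in preorder, each with its label and its number of children. So for each $j\le N$ there are at most $2^\rho$ trees with $j$ nodes, and at most $2^\rho$ $j$-contexts.

**The algorithm.** For $j=1,\dots,N$, construct samples $K_j$ and $S_j$ as follows.

- The sample $K_j$ consists of all trees $a(s_1,\dots,s_r)$ such that $\omega(a)>0$, $r\in\{0,1,2\}$, $s_i\in S_{j_i}$ and $j_1+\dots+j_r=j-1$. Such a tree has mass $\omega(a)\prod_im(s_i)$. Different choices give different trees.
- The sample $S_j$ is obtained from $K_j$ by $\rho$ successive thinning rounds with parameter $R$.

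The output is $S_N(\square)$, which is computed using the membership test.

**Size of the samples.** By induction on $j$, the mass of a $j$-node tree $s$ is always $\omega(s)2^e$ for an integer $e$ with $0\le e\le j\rho$. Indeed, its subtrees contribute at most $(j-1)\rho$ doublings, and the rounds at step $j$ contribute at most $\rho$ more. All masses therefore lie in $[2^{-bN},2^{(b+\rho)N}]$ and have polynomial bit length. Also, every sample has at most $c$ non-empty classes.

In a round, at most $c(Rd+1)$ trees are unpaired. So a round turns a sample of size $x$ into one of size at most $x/2+c(Rd+1)/2$. Since $|K_j|\le2^\rho$, we obtain
$$|S_j|\le c(Rd+1)+1.$$
It follows that $|K_j|\le3N|\Sigma|\,(c(Rd+1)+1)^2$. There are at most $N\rho cR$ calls to the selector. Hence the running time is polynomial for every outcome of the random choices.

**Failure probability.** Apply Lemma 12 to each step $j$, each round, each class and each $j$-context, conditioning on everything that precedes the round. There are at most $N\rho c\,2^\rho$ applications. By the choice of $R$, with probability at least $1-\delta$ none of the bad events occurs. Assume this from now on.

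Summing over the classes, each round multiplies the mass that fits any context by a factor in $[1-\eta,1+\eta]\subseteq[e^{-2\eta},e^{2\eta}]$. Write $x\approx_\gamma y$ for $e^{-\gamma}y\le x\le e^{\gamma}y$. Then
$$S_j(C)\approx_{2\rho\eta}K_j(C)\qquad\text{for every $j$ and every $j$-context $C$.}\tag{2}$$

**Accuracy.** Let $Z_j(C)$ be the total weight of all $j$-node trees that fit $C$. We show by induction on $j$ that
$$S_j(C)\approx_{2\rho\eta j}Z_j(C)\qquad\text{for every $j$-context $C$.}\tag{3}$$
Split both $K_j(C)$ and $Z_j(C)$ according to the root label $a$, the number $r$ of subtrees, and the sizes of the subtrees. A part of $K_j(C)$ with $r=2$ is $\omega(a)$ times the first expression below. In the calculation, $t_2$ ranges over all $j_2$-node trees.
$$\begin{aligned}
\sum_{s_1\in S_{j_1}}m(s_1)\,S_{j_2}\big(C[a(s_1,\square)]\big)
&\approx_{2\rho\eta j_2}\sum_{s_1\in S_{j_1}}m(s_1)\,Z_{j_2}\big(C[a(s_1,\square)]\big)\\
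&=\sum_{t_2}\omega(t_2)\,S_{j_1}\big(C[a(\square,t_2)]\big)\\
&\approx_{2\rho\eta j_1}\sum_{t_2}\omega(t_2)\,Z_{j_1}\big(C[a(\square,t_2)]\big).
\end{aligned}$$
The last expression, multiplied by $\omega(a)$, is the corresponding part of $Z_j(C)$. The induction hypothesis holds for all contexts at once, so no independence between $S_{j_1}$ and $S_{j_2}$ is needed. A part with $r=1$ needs a single application of the hypothesis, and a part with $r=0$ is exact.

All parts are non-negative, so $K_j(C)\approx_{2\rho\eta(j-1)}Z_j(C)$. Together with (2), this proves (3). Finally, $Z_N(\square)=\omega(L)$ and $2\rho\eta N=\varepsilon/2$. Since $[e^{-\varepsilon/2},e^{\varepsilon/2}]\subseteq[1-\varepsilon,1+\varepsilon]$, the lemma follows. ∎

## 4 FPTRAS for #Conn in Single-Exponential Time

We first construct a selector for weighted tree automata. We then encode connectivity queries as automata over $\mathbb F_2$.

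### 4.1 FPRAS for #Supp

**Theorem 5** (restated). *Let $\mathbb F$ be a finite field or $\mathbb Q$. Then #Supp($\mathbb F$) has an FPRAS.*

*Proof.* Let $L=\pi(\mathrm{Supp}_N(\mathcal A))$. By Lemma 10, it suffices to give a polynomial-time membership test and a polynomial-time $|Q|$-selector for $L$. For a tree $s$ over $\Sigma$, define the subspace
$$\mathcal V(s)=\mathrm{span}\{\mathbf v(t):\pi(t)=s\}\subseteq\mathbb F^Q.$$

**Computing the subspaces.** We compute, from the leaves upwards, a basis of $\mathcal V(s)$ that consists of vectors $\mathbf v(t)$ with $\pi(t)=s$. Let $s=a(s_1,\dots,s_r)$. By multilinearity, $\mathcal V(s)$ is spanned by the vectors $\mu_{\gamma,r}(x_1,\dots,x_r)$, where $\pi(\gamma)=a$ and $x_i$ belongs to the basis for $s_i$. There are at most $|\Gamma||Q|^2$ such vectors, and each has the required form. We keep a maximal independent subset.

Over $\mathbb Q$, we first multiply all coefficients by a common denominator, which leaves the support unchanged. If the resulting integers have absolute value at most $B$, then a tree with at most $N$ nodes has a vector with entries of absolute value at most $(B|Q|^2)^N$. So all of the linear algebra takes polynomial time.

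**Membership.** An $N$-node tree $s$ belongs to $L$ exactly when $\lambda$ does not vanish on $\mathcal V(s)$. This can be checked on the basis.

**The selector.** Go through $\mathcal X$ in any order. Keep a tree $s$ if $\mathcal V(s)$ is not contained in the sum of the subspaces of the trees kept so far. The set $\mathcal Y$ of kept trees has size at most $|Q|$, and every $s\in\mathcal X$ satisfies
$$\mathcal V(s)\subseteq\sum_{s'\in\mathcal Y}\mathcal V(s').\tag{4}$$

Suppose that $s\in\mathcal X$ fits $C$. Then there are a context $D$ and a tree $t$ over $\Gamma$ such that $\pi(D)=C$, $\pi(t)=s$ and $\lambda(\mathbf v(D[t]))\ne0$. Composing the maps along the path from the hole of $D$ to its root gives a linear functional $\lambda_D$ with $\lambda(\mathbf v(D[t']))=\lambda_D(\mathbf v(t'))$ for every tree $t'$.

This functional does not vanish on $\mathcal V(s)$. By (4), it does not vanish on $\mathcal V(s')$ for some $s'\in\mathcal Y$. Hence $\lambda_D(\mathbf v(t'))\ne0$ for some $t'$ with $\pi(t')=s'$. As $s'$ and $s$ have the same size, $D[t']\in\mathrm{Supp}_N(\mathcal A)$. Therefore $C[s']=\pi(D[t'])\in L$, as required. ∎

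### 4.2 From Connectivity Queries to Weighted Tree Automata

**Lemma 13.** *Fix a connectivity query $\varphi$. An instance of #Conn($\varphi$) can be transformed, in time $2^{O(w)}\cdot\mathrm{poly}$, into an instance of #Supp($\mathbb F_2$) with the same output.*

*Proof.* By taking a product of monoids, we may assume that $\varphi$ has exactly one local atom $(\mathcal M,g,\mathrm{Acc})$. Let $p$ be the number of variables, and let $\mathrm{Reach}(F_i,M_i)$, for $1\le i\le q$, be the reachability atoms. Compute a nice decomposition $(T,(B_t)_t)$ of width $w$, fix an order on the children of each join node, and let $N=|V(T)|$.

**Labels.** The alphabet $\Gamma$ consists of pairs $(t,\sigma)$ with $t\in V(T)$. Here $\sigma$ is a vertex type if $t$ forgets a vertex, an edge type if $t$ introduces an edge, and $\emptyset$ otherwise. The map $\pi$ deletes the existential variables from $\sigma$, and $\Sigma=\pi(\Gamma)$. If $t$ forgets the vertex $z$ or introduces the edge $z$, then $(t,\sigma)\in\Sigma$ has weight $\omega_z(\sigma)$. All other labels have weight $1$.

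Call a tree *proper* if it is $T$ with each node $t$ carrying a label of the form $(t,\sigma)$. Each vertex is forgotten once and each edge is introduced once. So proper trees over $\Gamma$ correspond bijectively to assignments, and proper trees over $\Sigma$ correspond bijectively to assignments of the free variables. Under these bijections, $\pi$ is restriction and the weights agree. It therefore suffices to construct an automaton whose support consists of the proper trees that correspond to solutions.

**States.** A state is a tuple $(t,\tau,\nu,\kappa,\mathbf n)$ in which

- $t$ is a node of $T$,
- $\tau$ assigns a type to each vertex of $B_t$,
- $\nu$ is a map from $B_t$ to $\mathcal M$,
- $\kappa$ is a map from $B_t$ to $\{0,1\}^q$ such that $\kappa_i(v)=0$ whenever $M_i\in\tau(v)$, and
- $\mathbf n\in\{0,\dots,|V|+|E|\}^p$ holds one counter for each variable.

There are at most $N\,(2^{p+q}|\mathcal M|)^{w+1}(|V|+|E|+1)^p$ states. Hence the coefficient tables have size $2^{O(w)}\cdot\mathrm{poly}$.

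**Transitions.** A transition with label $(t,\sigma)$ leads from states at the children of $t$, in order, to a state at $t$. The following transitions have coefficient $1$, and all other coefficients are $0$. Data that is not mentioned is copied from the child.

- If $t$ is a leaf, the maps are empty and $\mathbf n=0$.
- If $t$ introduces the vertex $v$, then $\nu(v)=0$, and $\tau(v)$ and $\kappa(v)$ take any values permitted in a state.
- If $t$ introduces the edge $uv$, we require $\kappa_i(u)=\kappa_i(v)$ whenever $F_i\in\sigma$. We add $g(\sigma,\tau(u))$ to $\nu(v)$ and $g(\sigma,\tau(v))$ to $\nu(u)$. We increment the counters of the variables in $\sigma$.
- If $t$ forgets $v$, we require that the child's state has $\tau(v)=\sigma$ and $\nu(v)\in\mathrm{Acc}(\sigma)$. We remove $v$ and increment the counters of the variables in $\sigma$.
- If $t$ is a join node, all three states have the same $\tau$ and $\kappa$. The values of $\nu$ and $\mathbf n$ at $t$ are the sums of those at the children.

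The functional $\lambda$ has coefficient $1$ on those states at the root of $T$ whose counters satisfy the size atoms, and coefficient $0$ elsewhere.

**Correctness.** An *accepting run* on a tree assigns a state to each node so that every transition used has coefficient $1$, and the root state has coefficient $1$ in $\lambda$. Expanding the multilinear maps shows that the value of the automaton on a tree is the number of accepting runs modulo 2. States and labels name nodes of $T$. So, by induction from the root, only proper trees have accepting runs.

Consider the proper tree of an assignment $\alpha$. The bags containing a vertex $v$ form a subtree of $T$, and the parent of its top node forgets $v$. In any run, $\tau(v)$ and $\kappa(v)$ are constant on this subtree, and $\tau(v)=\alpha(v)$. By induction from the leaves, the other components are determined by $\alpha$:

- At a node $t$, the value $\nu(v)$ is the sum of $g(\alpha(uv),\alpha(u))$ over the edges $uv$ introduced in the subtree of $t$.
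- Each counter is the number of elements of its variable among the vertices forgotten and the edges introduced in that subtree.

All edges at $v$ are introduced below the node that forgets $v$. So there is no accepting run unless $\alpha$ satisfies the local atom and the size atoms.

If $\alpha$ satisfies these atoms, the accepting runs correspond bijectively to the tuples $(\kappa_1,\dots,\kappa_q)$ in which $\kappa_i\colon V\to\{0,1\}$ vanishes on $M_i$ and agrees on the ends of each edge of $F_i$. The number of such tuples is a product of $q$ factors. By Observation 9, it is odd exactly when all reachability atoms hold. ∎

**Theorem 3** (restated). *For every connectivity query $\varphi$, the problem #Conn($\varphi$) has an FPTRAS with running time $2^{O(w)}\cdot\mathrm{poly}$.*

*Proof.* Apply the FPRAS of Theorem 5 to the instance from Lemma 13. That instance has size $2^{O(w)}\cdot\mathrm{poly}$, and a polynomial in this quantity has the same form. ∎

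## 5 Beyond Bounded Treewidth

A cut of a layout need not have a small separator, so here we apply Lemma 10 directly. The selector is a version of the representative sets of [4], and we include the argument.

**Theorem 7** (restated). *Given a graph and a layout, $(\varepsilon,\delta)$-approximations of the numbers of connected vertex sets and of connected dominating sets can be computed in time $U^{O(1)}\cdot\mathrm{poly}$.*

*Proof.* Encode a vertex set by labelling each node of the layout with its own name, and each leaf also with a membership bit. Let $L$ consist of the encodings of the sets to be counted. Membership in $L$ is easy to test.

The selector first discards every tree that is not a correctly labelled copy of the subtree below some node $t$, since such a tree fits no context. It treats each of the fewer than $2|V|$ nodes $t$ separately. Fix $t$ and write $A=A_t$. The trees for $t$ describe a family $\mathcal X$ of subsets of $A$. A context that fits one of them describes a set $Y\subseteq V\setminus A$. The families $\mathcal N(A)$ and $\mathcal N(V\setminus A)$ can be listed in time polynomial in $U$ and $|V|$, by adding one vertex at a time and closing under unions.

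**Connected sets.** For $X\in\mathcal X$ and $P_0,P_1\in\mathcal N(A)$, consider the ordered partitions $(X_0,X_1)$ of $X$, with empty parts allowed, such that no edge joins $X_0$ to $X_1$ and $X_0\cap P_1=X_1\cap P_0=\emptyset$. Let $\mathbf v_X(P_0,P_1)\in\mathbb F_2$ be their number modulo 2. This number is the product, over the components of $G[X]$, of the number of sides available to the component, so it is easy to compute.

The selector keeps a subfamily whose vectors form a basis of the span of $\{\mathbf v_X:X\in\mathcal X\}$. It also keeps one connected member of $\mathcal X$, if there is one. It keeps at most $U^2+1$ sets in total.

The extra set deals with the context $Y=\emptyset$. If $Y\ne\emptyset$, fix $y\in Y$ and consider
$$\sum_{(Y_0,Y_1)}\mathbf v_X\big(N(Y_0)\cap A,\ N(Y_1)\cap A\big),$$
where the sum is over the ordered partitions of $Y$ with $y\in Y_0$ and no edge between the parts. Modulo 2, this counts the ordered partitions of $X\cup Y$ with $y$ in the first part and no edge between the parts. By Observation 9, it is non-zero exactly when $G[X\cup Y]$ is connected. It is also a linear function of $\mathbf v_X$. So if it is non-zero for some member of $\mathcal X$, then it is non-zero for a kept member.

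**Connected dominating sets.** Write $N[X]=X\cup N(X)$. The set $X\cup Y$ is dominating if and only if
$$A\setminus N[X]\subseteq N(Y)\cap A\qquad\text{and}\qquad(V\setminus A)\setminus N[Y]\subseteq N(X)\setminus A.$$
For each $P\in\mathcal N(A)$ and $P'\in\mathcal N(V\setminus A)$, apply the previous selection to the subfamily of sets $X$ with $A\setminus N[X]\subseteq P$ and $N(X)\setminus A=P'$. This keeps at most $U^2(U^2+1)$ sets.

Suppose that $X\cup Y$ is connected and dominating. Take $P=N(Y)\cap A$ and $P'=N(X)\setminus A$. The corresponding subfamily contains $X$, and each of its members forms a dominating set with $Y$. One of its kept members also forms a connected set with $Y$.

In both cases we have a $d$-selector with $d=O(|V|U^4)$, and Lemma 10 completes the proof. ∎

## 6 Extensions

**Sampling.** The type of any vertex or edge over the free variables can be fixed by setting weights to zero, and this does not change the width. So #Conn($\varphi$) is self-reducible. The reduction of Jerrum, Valiant and Vazirani [17] then samples answers approximately in proportion to their weights, in time $2^{O(w)}\cdot\mathrm{poly}$.

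**Budgets.** Suppose that each label in $\Sigma$ has an integer cost written in binary, and that only trees of total cost at most $\theta$ are counted. Let the selector of Theorem 5 process the trees in order of non-decreasing cost. Then (4) holds with the sum restricted to kept trees that cost no more than $s$, so replacing $s$ respects the budget. Hence Theorems 3 and 5 allow one such budget. For example, the travelling salesperson tours of length at most $\theta$ can be approximately counted in time $2^{O(w)}\cdot\mathrm{poly}$.

**Linear matroids.** Let $\mathbb F$ be as in Theorem 5, and let $B_1,\dots,B_m$ be lists of vectors in $\mathbb F^k$. Consider the $\ell$-element sets $I\subseteq[m]$ for which the vectors in the lists $B_i$, $i\in I$, are together linearly independent. Their number can be approximated in time $2^{O(k)}\cdot\mathrm{poly}$.

To see this, encode $I$ as a path of $m$ bits. An automaton stores the position, the number of ones so far, and an element of the $2^k$-dimensional exterior algebra of $\mathbb F^k$. On reading a one at position $i$, it takes the wedge product with the vectors of $B_i$. The final element is non-zero exactly when the chosen vectors are independent. One last label, hidden by $\pi$, selects a coordinate of this element, and $\lambda$ checks that there were $\ell$ ones. Theorem 5 now applies. By taking direct sums, this includes counting the common independent sets of $q$ represented matroids of rank $r$ in time $2^{O(qr)}\cdot\mathrm{poly}$.

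**Longest paths.** In Definition 2, replace the field by $(\mathbb Z\cup\{-\infty\},\max,+)$, with numbers written in binary. Let $L$ be the set of $N$-node trees with value at least $\theta$. For each context $C$ there are numbers $c_x$, $x\in Q$, such that $C[s]$ has value $\max_x(c_x+\mathbf v(s)_x)$. Keeping a maximiser of each coordinate is therefore a $|Q|$-selector, and Lemma 10 gives an FPRAS for $\omega(L)$.

In particular, consider an acyclic digraph whose edges have independent integer lengths with explicitly listed distributions. There is an FPRAS for the probability that the longest path between two given vertices has length at least $\theta$. The automaton reads the edge lengths in topological order of the tails, each label being weighted by its probability. For each position and vertex, it stores the length of the longest path found so far. Allowing only the lengths $0$ and $-\infty$ recovers the FPRAS of Feng and Guo [13] for two-terminal reliability in acyclic digraphs.
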